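\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\bd}{\partial}
\newcommand{\x}{\times}
\newcommand{\w}{\wedge}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\title{Non-formal simply connected manifolds as boundaries of products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the boundary of the product of a punctured $S^2\x S^2$
and a punctured $S^2\x S^{n-5}$ is a non-formal simply connected
closed $n$--manifold, for every $n\geq 7$.
\end{abstract}

\maketitle

\section{Introduction}

Below dimension $7$, every simply connected closed manifold is formal
\cite{NM,Mi}. Fern\'andez and Mu\~noz \cite{FM} proved that this fails
in each dimension $n\geq 7$. They obtained examples for $n=7$ and $n=8$
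by surgery on nilmanifolds, and the others by multiplying by spheres.
The purpose of this note is to prove their theorem with one
construction, valid for all $n\geq 7$, and one application of Stokes'
theorem.

The method is as follows. Take two manifolds with boundary $P$ and $Q$,
each carrying two closed forms which vanish near the boundary and whose
product has integral $1$. At every point of $\bd(P\x Q)$ either the
forms from $P$ or the forms from $Q$ are zero. Because of this, three of
the four forms define a Massey product on $\bd(P\x Q)$. Its pairing with
the fourth form is the integral of all four over $P\x Q$, which is $1$.

Several other proofs are known. The first example in dimension $7$ is
due to Oprea \cite{O}; it is an $S^3$--bundle over $S^2\x S^2$.
Cavalcanti \cite[Example 1]{C} computes the Massey product of this
bundle by an integral, and reaches dimension $8$ with a circle bundle
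over an $S^3$--bundle over $(S^2\x S^2)\#\CP^2$. One can also raise the
dimension of an example $X$ by a surgery on $X\x S^1$ and a
Mayer--Vietoris argument \cite[Lemma 6.2]{FM3}. Dranishnikov and Rudyak
\cite{DR} start from a complex whose Massey product is given by a
theorem of Uehara and Massey, embed it in Euclidean space, and take the
boundary of a regular neighborhood, or a double in some exceptional
dimensions. Each of these proofs first produces a non-formal space and
then has to carry its Massey product through a further construction.
That second step is absent here. We do not distinguish cases, and we do
not compute any cohomology group of the resulting manifold.

The closest earlier argument is Cavalcanti's integral, which is
essentially the case of ours in which $P$ and $Q$ are disc bundles over
$S^2$ (see Section \ref{sec:other}). Forms with controlled supports, and
the pairing of a Massey product with a fourth class, are already used in
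\cite{FM}. The evaluation of such a pairing on a manifold bounded by the
given one is also known; see Crowley and Nordstr\"om
\cite[Lemma 4.1]{CN} and the work cited there. Our contribution is the
choice of the manifold $\bd(P\x Q)$, which we have not found used for
this purpose in the literature.

\section{The $n$-dimensional example}\label{sec:example}

Fix $n\geq 7$, and set
 $$
 P=(S^2\x S^2)-\text{(open ball)}, \qquad
 Q=(S^2\x S^{n-5})-\text{(open ball)},
 $$
where each ball is small and centered at the pair of north poles. These
are compact oriented manifolds of dimensions $4$ and $n-3$, with
$\bd P=S^3$ and $\bd Q=S^{n-4}$. Since we have punctured the top cell,
there are homotopy equivalences
 \begin{equation}\label{eqn:wedge}
 P\simeq S^2\vee S^2, \qquad Q\simeq S^2\vee S^{n-5}.
 \end{equation}

On each of the four sphere factors choose a form of top degree and
integral $1$, supported near the south pole. Pulling these back gives
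closed forms $\alpha_1,\alpha_2$ on $P$ and $\beta_1,\beta_2$ on $Q$, of
degrees $2,2,2,n-5$ respectively. They vanish near $\bd P$ and $\bd Q$,
and
 \begin{equation}\label{eqn:int}
 \int_P\alpha_1\w\alpha_2=1, \qquad \int_Q\beta_1\w\beta_2=1.
 \end{equation}
By \eqref{eqn:wedge}, $H^4(P)=0$ and $H^{n-3}(Q)=0$. So there are forms
$\xi$ on $P$ and $\eta$ on $Q$, not required to vanish near the
boundary, such that
 \begin{equation}\label{eqn:exact}
 \alpha_1\w\alpha_2=d\xi, \qquad \beta_1\w\beta_2=d\eta.
 \end{equation}
We keep the same names for the pull-backs of all these forms to $P\x Q$
and its submanifolds.

The boundary of $P\x Q$ is
 \begin{equation}\label{eqn:boundary}
 (\bd P\x Q)\cup(P\x\bd Q).
 \end{equation}
The $\alpha_i$ vanish near the first piece and the $\beta_j$ vanish near
the second. Hence \eqref{eqn:boundary} has a neighborhood $U$ in $P\x Q$
such that
 \begin{equation}\label{eqn:zero}
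 \alpha_i\w\beta_j=0 \quad\text{on $U$, for all $i,j$.}
 \end{equation}
Round off the corner $\bd P\x\bd Q$ inside $U$ in the usual way, by
taking a product of collars $\bd P\x\bd Q\x[0,\varepsilon)^2\subset U$
and cutting off the vertex of the square along a smooth arc. This leaves
a smooth compact oriented $(n+1)$--manifold $W\subset P\x Q$ which
contains the complement of $U$. Our example is
 $$
 M=\bd W .
 $$
It is a smooth closed oriented $n$--manifold, contained in $U$ and
homeomorphic to \eqref{eqn:boundary}.

\begin{lem}\label{lem:pi1}
 $M$ is simply connected.
\end{lem}

\begin{proof}
The two pieces of \eqref{eqn:boundary} are $S^3\x Q$ and $P\x S^{n-4}$.
Both are simply connected, by \eqref{eqn:wedge} and because $n-5\geq 2$.
They meet along their common boundary $S^3\x S^{n-4}$, which is
connected. The Seifert--Van Kampen theorem gives $\pi_1(M)=1$.
\end{proof}

\section{Non-formality of the example}\label{sec:massey}

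We use the standard obstruction to formality, with real coefficients.
Let $\omega_1,\omega_2,\omega_3$ be closed $2$--forms on $M$ with
$\omega_1\w\omega_2=d\sigma$ and $\omega_2\w\omega_3=d\tau$. Their triple
Massey product is
 $$
 \la[\omega_1],[\omega_2],[\omega_3]\ra
 =[\sigma\w\omega_3-\omega_1\w\tau]\in
 \frac{H^5(M)}{[\omega_1]\cup H^3(M)+H^3(M)\cup[\omega_3]},
 $$
and it depends only on the three cohomology classes. If $M$ is formal,
then every such product is zero \cite[\S 4]{DGMS}. Indeed, formality
means that the de Rham algebra is joined by a chain of
quasi-isomorphisms to an algebra with zero differential, and
quasi-isomorphisms preserve Massey products.

\begin{lem}\label{lem:massey}
 The Massey product $\la[\alpha_1],[\alpha_2],[\beta_1]\ra$ is defined
 on $M$ and is non-zero.
\end{lem}

\begin{proof}
On $M$ we have $\alpha_1\w\alpha_2=d\xi$ and $\alpha_2\w\beta_1=0$, by
\eqref{eqn:exact} and \eqref{eqn:zero}. So the product is defined, and
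taking $\sigma=\xi$ and $\tau=0$ shows that it is represented by
$[\xi\w\beta_1]$. Consider the linear map
 $$
 \ell:H^5(M)\to\RR, \qquad \ell([\varphi])=\int_M\varphi\w\beta_2 .
 $$
It vanishes on $[\alpha_1]\cup H^3(M)$, because $\alpha_1\w\beta_2=0$ on
$M$. It vanishes on $H^3(M)\cup[\beta_1]$, because
$\beta_1\w\beta_2=d\eta$. Thus $\ell$ descends to the quotient in which
the Massey product lies. By Stokes' theorem,
 $$
 \ell([\xi\w\beta_1])
 =\int_{\bd W}\xi\w\beta_1\w\beta_2
 =\int_W\alpha_1\w\alpha_2\w\beta_1\w\beta_2 .
 $$
The last integrand is zero on $U$ by \eqref{eqn:zero}, so we may replace
$W$ by $P\x Q$. Then the integral equals $1$ by \eqref{eqn:int}.
\end{proof}

Lemmas \ref{lem:pi1} and \ref{lem:massey} together give the theorem of
\cite{FM}.

\begin{thm}\label{thm:main}
 For every $n\geq 7$, the smooth closed oriented $n$--manifold $M$ is
 simply connected and non-formal.
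\end{thm}

\section{Other examples}\label{sec:other}

The same construction gives the highly connected examples of \cite{DR},
with no exceptional dimensions. For $k\geq 2$ and $n\geq 4k-1$, take
 $$
 P=(S^k\x S^k)-\text{(open ball)}, \qquad
 Q=(S^k\x S^{n+1-3k})-\text{(open ball)}.
 $$
The two pieces of \eqref{eqn:boundary} and their intersection
$S^{2k-1}\x S^{n-2k}$ are $(k-1)$--connected. Hence so is $M$, by the
Seifert--Van Kampen, Mayer--Vietoris and Hurewicz theorems. The proof of
Lemma \ref{lem:massey} applies with $H^5$ and $H^3$ replaced by
$H^{3k-1}$ and $H^{2k-1}$, so $M$ is non-formal.

One may also take for both $P$ and $Q$ the complement of a ball in
$\CP^2$. Let $\alpha_1=\alpha_2$ and $\beta_1=\beta_2$ represent
generators of $H^2(\CP^2;\ZZ)$ and vanish near the ball. Now $P$ and $Q$
are disc bundles over $S^2$ with Euler number $1$. So $M$ is an
$S^3$--bundle over $S^2\x S^2$ with Euler number $1$, and we recover the
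$7$--dimensional example of \cite{O,C}.

Finally, the hypothesis $n\geq 7$ of Theorem \ref{thm:main} is needed
only for Lemma \ref{lem:pi1}. For $n=6$, the construction of Section
\ref{sec:example} and Lemma \ref{lem:massey} remain valid. But then
$Q\simeq S^2\vee S^1$, and the Seifert--Van Kampen theorem gives
$\pi_1(M)=\ZZ$. The result is a non-formal $6$--manifold with first
Betti number $1$, a case treated by surgery in \cite{FM2}.

\end{document}
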